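# On the Complexity of Existential Positive Queries with Regular Paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the parameterized complexity of model checking for existential positive logic extended with regular path atoms. This logic contains the Boolean unions of conjunctive two-way regular path queries, and we place no bound on arity. Our main theorem computes, from each sentence, a finite set of hypergraphs whose constraint satisfaction problems are together equivalent to evaluating the sentence. Combined with known results on hypergraphs, it shows that, unless FPT = W[1], a recursively enumerable sentence set is fixed-parameter tractable exactly when its sentences can be rewritten so that the associated hypergraphs have bounded submodular width. This extends Chen's classification of existential positive queries. We also answer negatively the open question of whether tractable path queries must have bounded semantic treewidth: over a two-letter alphabet, we exhibit conjunctive regular path queries that can be evaluated in polynomial time, yet are not expressible with a bounded number of variables, even in infinitary logic.

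## 1 Introduction

**Background.** A query is usually much smaller than the database on which it is run. It is therefore natural to fix a set $\mathcal F$ of sentences and to ask whether model checking on $\mathcal F$ is *fixed-parameter tractable*, that is, whether $\mathbf B\models\phi$ can be decided for $\phi\in\mathcal F$ in time $f(\phi)\|\mathbf B\|^{O(1)}$.

For existential positive logic, the answer is known. Dalmau, Kolaitis, and Vardi [6] and Grohe [10] settled primitive positive sentences of bounded arity. Chen [3, Theorems 9 and 10] reduced the existential positive case to the primitive positive one. He concluded that, under bounded arity, a sentence set is tractable if its sentences can be written with a bounded number of variables, and is W[1]-hard otherwise. Chen, Gottlob, Lanzinger, and Pichler [4] removed the arity bound by means of Marx's submodular width [14], assuming the Exponential Time Hypothesis. A recent preprint of Lanzinger [12] proves Marx's lower bound under FPT $\ne$ W[1].

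No such classification has been available once atoms may assert the existence of a path whose label lies in a regular language. Such atoms give the *unions of conjunctive two-way regular path queries* (UC2RPQs), the standard abstraction of graph query languages. Romero, Barceló, and Vardi [15] showed that a set of UC2RPQs is fixed-parameter tractable if it has bounded *semantic treewidth*, meaning that its members are equivalent to UC2RPQs of bounded treewidth; see also [7,8]. The converse has remained open [8, Section 10.2]. The closest result is due to Figueira and Morvan [8, Theorem 10.5], who prove the converse for the queries that they call *finitely redundant*.

The difficulty is that the hardness proofs of Grohe and Chen start from a model that is minimal under homomorphisms, and a path query need not have one. For instance, every model of "there is a directed cycle" receives a homomorphism from a longer cycle to which it does not map back.

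**Overview of results.** We classify existential positive logic with arbitrary regular path atoms and relations of arbitrary arity.

To each conjunctive sentence we attach a hypergraph. Its vertices stand for the variables and for strongly connected components in the product of the database with an automaton. Our main theorem (Theorem 6) rewrites every sentence as a finite disjunction of conjunctive sentences, in such a way that evaluating the sentence is equivalent to solving constraint satisfaction problems on their hypergraphs. In place of a minimal model, the proof uses an infinite descending chain of models, from which Ramsey's theorem extracts a finite configuration that plays the role of a core.

The full dichotomy follows (Theorem 10). A recursively enumerable sentence set is fixed-parameter tractable if it has rewritings whose hypergraphs have bounded submodular width, and is W[1]-hard otherwise.

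We then show that submodular width cannot be replaced by treewidth, even for conjunctive one-way queries over two binary symbols. Such queries already simulate constraint satisfaction on every hypergraph (Proposition 12). As a consequence, there is a polynomial-time tractable set of them that has unbounded semantic treewidth (Theorem 13).

The hardness half of Theorem 10 uses the preprint [12]. Theorems 6 and 13 do not depend on it, and they need no complexity-theoretic assumption.

## 2 Preliminaries

**Structures.** Signatures are finite and relational. Structures are finite, and their relations are given by listing tuples. Two elements are *adjacent* if they occur in a common tuple. We admit the empty structure, on which all of our sentences are false; a reduction that outputs it may output a fixed no-instance instead.

**Formulas.** Each binary symbol $R$ gives two *letters*, $R$ and $R^{-1}$. A pair $(b,b')\in R^{\mathbf B}$ is an $R$-step from $b$ to $b'$ and an $R^{-1}$-step from $b'$ to $b$. A *walk* is a possibly empty sequence of consecutive steps, and it spells a word. A *path atom* $L(x,y)$, where $L$ is a regular language given by a nondeterministic finite automaton, asserts that some walk from $x$ to $y$ spells a word of $L$.

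A *path sentence* is built from relational atoms, equalities, and path atoms, using $\wedge$, $\vee$, and $\exists$. Path sentences are preserved under homomorphisms. They include the existential positive sentences and the Boolean UC2RPQs.

It will be convenient to let atoms share an automaton. Let $\mathcal A$ be an automaton with state set $P$, with no designated initial or final states. The digraph $\mathbf B\times\mathcal A$ has node set $B\times P$. It has an arc from $(b,p)$ to $(b',q)$ when some letter labels both a step from $b$ to $b'$ and a transition from $p$ to $q$. We write $(b,p)\leadsto(b',q)$ for reachability in this digraph.

A *pattern* $\theta$ over $\mathcal A$ consists of a non-empty finite set $X$ of variables and a set of atoms over $X$, each of the form $R(x_1,\dots,x_r)$ or $(x,p)\leadsto(y,q)$. We identify $\theta$ with the existential closure of the conjunction of its atoms, which is a path sentence. A *match* of $\theta$ in $\mathbf B$ is a map $X\to B$ that satisfies all of the atoms.

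Every path sentence can be effectively put in *normal form*: a finite disjunction of patterns with a common automaton and common variables $x_1,\dots,x_n$. To do this, take the disjoint union of the automata that occur, and write each path atom as a disjunction over initial and final states. Then move disjunctions outward, eliminate equalities by substitution, and add unused variables.

We use the standard notion of an *expansion* of a pattern (see [2,8]). Begin with the structure formed by the variables and the relational atoms. For each atom $(x,p)\leadsto(y,q)$, choose a word that leads from $p$ to $q$ in $\mathcal A$. If the word is non-empty, add a path from $x$ to $y$ that spells it and has new inner vertices. If it is empty, identify $x$ with $y$. The images of the variables are the *anchors* of the expansion. By an expansion of a path sentence, we mean an expansion of a disjunct of its normal form.

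**Proposition 1.** *Let $\phi$ be a path sentence whose normal form has $n$ variables.*

1. *$\mathbf B\models\phi$ if and only if some expansion of $\phi$ maps homomorphically to $\mathbf B$.*
2. *If $\mathbf A$ is an expansion and $Z\subseteq A$ contains the anchors, then each connected component of $A\setminus Z$ under adjacency is adjacent to at most two elements of $Z$.*
3. *Every expansion of $\phi$ has treewidth at most $n+1$.*

*Proof.* The anchors form a match in an expansion. Conversely, a match in $\mathbf B$, together with walks witnessing its atoms, describes a homomorphism from an expansion. This gives (1). For (2), each component is a segment of one of the added paths. For (3), use bags that consist of all anchors and two consecutive vertices of an added path. □

Given $k$ and a monadic second-order (MSO) sentence, one can decide whether the sentence holds on all finite structures of treewidth at most $k$ [5]. Reachability in $\mathbf B\times\mathcal A$ is MSO-definable in $\mathbf B$, so path sentences are MSO sentences. By Proposition 1, $\phi$ entails $\phi'$ if and only if it does so on structures of treewidth at most $n+1$. This gives the following fact, which is known for UC2RPQs [2].

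**Proposition 2.** *Equivalence of path sentences is decidable.*

**Submodular width.** Hypergraphs have no empty edges and no isolated vertices. A *tree decomposition* of a hypergraph $H$ is a tree whose nodes carry sets of vertices, called bags. Every edge must lie in a bag, and the bags containing any given vertex must form a subtree.

Consider the monotone submodular functions $b:2^{V(H)}\to\mathbb R_{\geq0}$ such that $b(\emptyset)=0$ and $b(e)\le1$ for every edge $e$. The *submodular width* $\mathrm{subw}(H)$ is the least $w$ such that, for each such $b$, some tree decomposition has $b(Y)\le w$ for all of its bags $Y$. For an integer $w$, the condition $\mathrm{subw}(H)\le w$ is decidable: only finitely many families of bags exist, so it is a first-order statement about $(\mathbb R,+,\le,1)$.

**Computational problems.** We follow [9] for parameterized complexity. As in [3], a *nuFPT reduction* is the non-uniform variant of an FPT reduction. It may use a different algorithm for each value of the parameter, but the degree of the polynomial time bound is fixed.

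For a set $\mathcal F$ of path sentences, $\mathsf{MC}(\mathcal F)$ is the problem of deciding $\mathbf B\models\phi$, given $\phi\in\mathcal F$ and $\mathbf B$. The parameter is $\phi$.

An *instance $I$ on a hypergraph $H$* lists, for each edge $e$, a set $I_e$ of assignments of values to the vertices in $e$. A *solution* is an assignment $u$ on $V(H)$ such that $u|_e\in I_e$ for every edge $e$. For a class $\mathcal H$, the problem $\mathsf{CSP}(\mathcal H)$ asks whether a given instance on some $H\in\mathcal H$ has a solution. The parameter is $H$. We use three results on this problem.

**Theorem 3.** (Marx [14]) *If $\mathcal H$ has bounded submodular width, then $\mathsf{CSP}(\mathcal H)$ is fixed-parameter tractable.*

**Theorem 4.** (Lanzinger [12]) *If $\mathcal H$ is recursively enumerable and has unbounded submodular width, then $\mathsf{CSP}(\mathcal H)$ is W[1]-hard under FPT reductions.*

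The paper [12] works with connected hypergraphs. This loses nothing: $\mathrm{subw}(H)$ is at most the largest width of a component of $H$, and an instance on a component can be padded to an instance on $H$.

**Theorem 5.** (Grohe and Marx [11]) *Suppose that the edges of $H$ can be given non-negative weights of total $c$ so that the edges through each vertex have total weight at least 1. Then instances $I$ on $H$ can be solved in time $\|I\|^{c+O(1)}$.*

## 3 Parameterized Complexity Classification

We first define the hypergraph of a pattern. Let $\theta$ have variable set $X$, and let its automaton have state set $P$. The elements of $X\times P$ are called *ports*. Let $\preceq$ be the least preorder on ports that contains every pair for which $\theta$ has a $\leadsto$ atom. Its equivalence classes, called simply *classes*, are partially ordered by $\preceq$. We write $[x,p]$ for the class of $(x,p)$. A class $s'$ *covers* $s$ if $s\prec s'$ and no class lies strictly between them.

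The vertices of the hypergraph $H(\theta)$ are the variables and the classes. Its edges are:

- $e_x=\{x\}\cup\{[x,p]\mid p\in P\}$, for each variable $x$;
- $e_\alpha=e_{y_1}\cup\dots\cup e_{y_r}$, for each relational atom $\alpha=R(y_1,\dots,y_r)$;
- $\{s,s'\}$, whenever $s'$ covers $s$.

*Example 1.* Consider $\exists x_1\dots\exists x_n\,(\bigwedge_i C_i(x_i)\wedge\bigwedge_{i,j}R^*(x_i,x_j))$, viewed as a pattern over the one-state automaton for $R^*$. Every two variables share an atom. However, all ports fall into one class $s$, so the hypergraph is the star with edges $\{x_i,s\}$. The vertex $s$ stands for the strong component in which the $x_i$ must lie. □

The following is our main theorem.

**Theorem 6.** *There is a computable mapping $M$ that sends each path sentence $\phi$ to a finite set $M(\phi)$ of patterns whose disjunction is equivalent to $\phi$, and that has the following property. For any set $\mathcal F$ of path sentences, put*
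$$\mathcal H(\mathcal F)=\{H(\theta)\mid \phi\in\mathcal F,\ \theta\in M(\phi)\}.$$
*Then:*

- *$\mathsf{MC}(\mathcal F)$ FPT Turing reduces to $\mathsf{CSP}(\mathcal H(\mathcal F))$.*
- *$\mathsf{CSP}(\mathcal H(\mathcal F))$ nuFPT reduces to $\mathsf{MC}(\mathcal F)$. If $\mathcal F$ is recursively enumerable, there is an FPT reduction.*

The proof takes three lemmas. The first applies to all patterns.

**Lemma 7.** *From a pattern $\theta$ and a structure $\mathbf B$, one can compute in polynomial time an instance $I$ on $H(\theta)$ that has a solution if and only if $\mathbf B\models\theta$.*

*Proof.* The values are the elements of $B$ and the strong components of $\mathbf B\times\mathcal A$. Let $Y\subseteq X$. Call a map $\nu:Y\to B$ *coherent* if, for all $x,y\in Y$ and states $p,q$ with $[x,p]=[y,q]$, the nodes $(\nu(x),p)$ and $(\nu(y),q)$ lie in the same strong component. A coherent map extends to $\bigcup_{x\in Y}e_x$ by sending $[x,p]$ to the strong component of $(\nu(x),p)$.

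Let $I_{e_x}$ consist of the extensions of the coherent maps on $\{x\}$. Let $I_{e_\alpha}$ consist of the extensions of the coherent maps on the variables of $\alpha$ that satisfy $\alpha$; there is at most one for each tuple of $\mathbf B$. If $s'$ covers $s$, allow those pairs of strong components in which the value of $s'$ is reachable from the value of $s$. When an edge arises in several ways, intersect the corresponding sets.

Under a match, $\preceq$ implies reachability. A match is therefore coherent, and its extension is a solution. Conversely, let $u$ be a solution. Then $u|_X$ satisfies the relational atoms, and $u([x,p])$ is the strong component of $(u(x),p)$. For an atom $(x,p)\leadsto(y,q)$, the classes $[x,p]$ and $[y,q]$ are equal or are joined by a chain of covers. Hence this atom holds as well. □

We now identify the patterns for which there is a reduction in the other direction. Fix a path sentence $\phi$ in normal form, with signature $\sigma$, automaton $\mathcal A$, and variables $x_1,\dots,x_n$. In the definition and the two lemmas that follow, *model* means model of $\phi$, and *atom* means a relational atom over $\sigma$ or a $\leadsto$ atom over $\mathcal A$.

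For a structure $\mathbf A$ and a non-empty set $X\subseteq A$, let $\theta(\mathbf A,X)$ be the pattern whose variables are the elements of $X$, and whose atoms are all those that hold of these elements in $\mathbf A$. The walks witnessing these atoms may leave $X$.

A *witness* for $\phi$ consists of

- an expansion $\mathbf A$ of $\phi$;
- sets $X\subseteq Z\subseteq A$, where $Z$ contains the anchors and $1\le|X|\le n$;
- a map $\rho:Z\to X$; and
- a model $\mathbf A'$ and a homomorphism $g:\mathbf A'\to\mathbf A$,

such that the following two conditions hold.

**(W1)** The map $\rho$ fixes $X$ pointwise, and every atom that holds in $\mathbf A$ of elements of $Z$ also holds in $\mathbf A$ of their images under $\rho$.

**(W2)** For every model $\mathbf B$ and every homomorphism $h:\mathbf B\to\mathbf A'$, the pattern $\theta(\mathbf A,X)$ has a match $\mu$ in $\mathbf B$ such that $g(h(\mu(x)))=x$ for all $x\in X$.

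The pattern $\theta(\mathbf A,X)$ of a witness is said to be *essential* for $\phi$.

**Lemma 8.** *A structure satisfies $\phi$ if and only if it satisfies some essential pattern.*

*Proof.* Consider a witness. The anchors of $\mathbf A$ form a match of a disjunct $\psi$ of $\phi$. By (W1), so do their images under $\rho$, and these lie in $X$. Composing with any match of $\theta(\mathbf A,X)$ therefore gives a match of $\psi$. Thus every essential pattern entails $\phi$.

For the other direction, let $\mathbf D$ be a model. The *type* of a tuple $\bar b\in B^n$ in $\mathbf B$ is the set of atoms and equalities over $x_1,\dots,x_n$ that it satisfies. There are finitely many types. For a homomorphism $f:\mathbf B\to\mathbf A$, define
$$\Lambda(f)=\{(\tau,f(\bar b))\mid \bar b\in B^n,\ \tau\text{ is a subset of the type of }\bar b\text{ in }\mathbf B\}.$$
This set is finite. Since homomorphisms preserve atoms and equalities, we have $\Lambda(f\circ h)\subseteq\Lambda(f)$ for every homomorphism $h$ into $\mathbf B$.

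We construct a chain of expansions
$$\mathbf D\longleftarrow\mathbf A_0\xleftarrow{\ f_0\ }\mathbf A_1\xleftarrow{\ f_1\ }\mathbf A_2\longleftarrow\cdots.$$
Let $\mathbf A_0$ be any expansion that maps to $\mathbf D$. Given $\mathbf A_i$, choose a homomorphism $f_i$ from a model to $\mathbf A_i$ so that $|\Lambda(f_i)|$ is as small as possible. Precomposition does not enlarge $\Lambda$, so by Proposition 1 we may take the domain of $f_i$ to be an expansion $\mathbf A_{i+1}$. By minimality,
$$\Lambda(f_i\circ h)=\Lambda(f_i)\quad\text{for every homomorphism $h$ from a model to }\mathbf A_{i+1}.\tag{1}$$

Let $\bar a_k$ be the $n$-tuple of anchors of $\mathbf A_k$. For $i<k$, let $\bar a_{i,k}$ be its image in $\mathbf A_i$ along the chain, and color the pair $\{i,k\}$ by the type of $\bar a_{i,k}$ in $\mathbf A_i$. By Ramsey's theorem, there is an infinite set $J$ of indices all of whose pairs have the same color $\tau$. Let $i=\min J$. Since $A_i^n$ is finite, there are indices $i<j<l<k$ in $J$ with $\bar a_{i,j}=\bar a_{i,k}$.

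Put $\mathbf A=\mathbf A_j$, $\mathbf A'=\mathbf A_{j+1}$, and $g=f_j$. Let $X$ be the set of entries of $\bar a_{j,k}$, and let $Z$ consist of $X$ and the entries of $\bar a_j$.

To obtain (W1), let $f:\mathbf A_j\to\mathbf A_i$ be the composite homomorphism. It sends $\bar a_{j,k}$ to $\bar a_{i,k}$, and both tuples have type $\tau$. Hence $f|_X$ is a bijection onto $f(X)$ whose inverse preserves atoms. Moreover, $f(\bar a_j)=\bar a_{i,j}=\bar a_{i,k}$, so $f(Z)=f(X)$. The map $\rho=(f|_X)^{-1}\circ f|_Z$ therefore satisfies (W1).

To obtain (W2), note that $\bar a_{l,k}$ has type $\tau$ and that $l\ge j+1$. Its image in $\mathbf A_{j+1}$ thus satisfies everything in $\tau$, and $f_j$ sends this image to $\bar a_{j,k}$. So $(\tau,\bar a_{j,k})\in\Lambda(f_j)$. Now let $h:\mathbf B\to\mathbf A'$ be a homomorphism from a model. By (1), some $\bar b\in B^n$ satisfies everything in $\tau$ and has $g(h(\bar b))=\bar a_{j,k}$. Let $\mu$ send each entry of $\bar a_{j,k}$ to the corresponding entry of $\bar b$. This map is well defined because $\tau$ includes the equalities, and it is the match that (W2) requires.

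We have shown that $\theta(\mathbf A,X)$ is essential. It holds on $\mathbf A$, which maps to $\mathbf D$, so it holds on $\mathbf D$. □

The next construction follows Grohe [10], Marx [14], and Chen [3] in placing local solutions over a fixed model. The new point is that (W1) controls walks of arbitrary length in the resulting structure.

**Lemma 9.** *From a witness for $\phi$ with pattern $\theta$ and an instance $I$ on $H(\theta)$, one can compute in polynomial time a structure $\mathbf N$ such that $\mathbf N\models\phi$ if and only if $I$ has a solution.*

*Proof.* We associate to each $a\in A$ a set $U(a)$ of vertices of $H(\theta)$. For $z\in Z$, let $U(z)=e_{\rho(z)}$. For $a\notin Z$, let $U(a)$ be the union of the sets $U(z)$ over those $z\in Z$ that are adjacent to the component of $a$ in $A\setminus Z$. For a tuple $\bar a$, let $U(\bar a)$ be the union of the sets associated to its entries.

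By Proposition 1(2), each $U(a)$ is a union of at most two edges. The same is true of $U(\bar a)$ when $\bar a\in R^{\mathbf A}$. Indeed, if $\bar a$ has an entry $c\notin Z$, then $U(\bar a)=U(c)$. Otherwise, $\alpha=R(\rho(\bar a))$ is an atom of $\theta$ by (W1), and $U(\bar a)=e_\alpha$.

Call an assignment $u$ on a vertex set $U$ *admissible* if $u|_e\in I_e$ for every edge $e\subseteq U$. The elements of $\mathbf N$ are the pairs $(a,u)$ such that $a\in A'$ and $u$ is admissible on $U(g(a))$. For each $\bar a=(a_1,\dots,a_r)\in R^{\mathbf A'}$ and each admissible $u$ on $U(g(\bar a))$, we place the tuple
$$\big((a_1,u|_{U(g(a_1))}),\dots,(a_r,u|_{U(g(a_r))})\big)$$
in $R^{\mathbf N}$. A union of two edges carries at most $\|I\|^2$ admissible assignments, and these can be listed by trying all pairs. So $\mathbf N$ can be computed in polynomial time. By construction:

$(*)$ The assignments of two adjacent elements of $\mathbf N$ are restrictions of a single admissible assignment.

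If $I$ has a solution $u$, then $a\mapsto(a,u|_{U(g(a))})$ is a homomorphism $\mathbf A'\to\mathbf N$, and so $\mathbf N\models\phi$.

Conversely, suppose that $\mathbf N\models\phi$. The first projection is a homomorphism $\mathbf N\to\mathbf A'$. Let $\pi:\mathbf N\to\mathbf A$ be its composition with $g$. By (W2), there is a match $\mu$ of $\theta$ in $\mathbf N$ with $\pi(\mu(x))=x$ for all $x\in X$. Let $u_x$ be the assignment of the element $\mu(x)$. Its domain is $U(x)=e_x$.

*Claim.* Let $s=[x,p]$ and $s'=[y,q]$. If $s=s'$, then $u_x(s)=u_y(s)$. If $s'$ covers $s$, then the assignment $s\mapsto u_x(s)$, $s'\mapsto u_y(s')$ belongs to $I_{\{s,s'\}}$.

In both cases $(x,p)\preceq(y,q)$. Hence $\mathbf N\times\mathcal A$ contains a directed walk $(b_0,p_0),\dots,(b_m,p_m)$ from $(\mu(x),p)$ to $(\mu(y),q)$. Let $a_t=\pi(b_t)$, and let $v_t$ be the assignment of $b_t$. Call an index $t$ *marked* if $a_t\in Z$; in particular, $0$ and $m$ are marked. For marked $t$, put $s_t=[\rho(a_t),p_t]$. This class lies in $e_{\rho(a_t)}$, which is the domain of $v_t$.

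Let $t<t'$ be consecutive marked indices. We make two observations.

1. *We have $s_t\preceq s_{t'}$.* Applying $\pi$ to the walk shows that $(a_t,p_t)\leadsto(a_{t'},p_{t'})$ in $\mathbf A$. By (W1), $(\rho(a_t),p_t)\leadsto(\rho(a_{t'}),p_{t'})$ is then an atom of $\theta$.
2. *The assignments $v_t$ and $v_{t'}$ are restrictions of a single admissible assignment.* If $t'=t+1$, this is $(*)$. Otherwise, $a_{t+1},\dots,a_{t'-1}$ lie in one component of $A\setminus Z$, and $a_t$ and $a_{t'}$ are adjacent to that component. So $v_{t+1},\dots,v_{t'-1}$ have a common domain, which contains the domains of $v_t$ and $v_{t'}$. By $(*)$, they are all equal, and they extend both $v_t$ and $v_{t'}$.

By the first observation, the classes $s_t$ form a non-decreasing sequence from $s$ to $s'$. The sequence is therefore constant if $s=s'$, and it changes exactly once, from $s$ to $s'$, if $s'$ covers $s$. By the second observation, the value $v_t(s_t)$ stays the same as long as $s_t$ does. At a change, the values of $s$ and $s'$ come from a single admissible assignment, so together they belong to $I_{\{s,s'\}}$. Since $v_0=u_x$ and $v_m=u_y$, the claim follows.

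Two distinct edges $e_x$ and $e_y$ can share only classes. By the claim, the $u_x$ therefore combine into one assignment $u$ on $V(H(\theta))$, which satisfies the constraints on the edges $\{s,s'\}$. It satisfies the constraint on $e_x$ because $u_x$ is admissible. Finally, let $\alpha=R(\bar y)$ be an atom of $\theta$. The tuple $\mu(\bar y)\in R^{\mathbf N}$ arises from an admissible assignment on $U(\bar y)=e_\alpha$, and that assignment is $u|_{e_\alpha}$. Hence $u$ is a solution. □

*Proof.* (Proof of Theorem 6) We first show that it is decidable whether given finite data form a witness. Only (W2) needs an argument. It suffices to verify (W2) when $\mathbf B$ is an expansion, since every model receives a homomorphism from an expansion, and matches can be pushed forward along it. By Proposition 1(3), (W2) is thus equivalent to its restriction to structures $\mathbf B$ of treewidth at most $n+1$. A homomorphism to the fixed structure $\mathbf A'$ can be described by $|A'|$ set variables. So the restriction asserts that a computable MSO sentence holds on all structures of that treewidth, which is decidable.

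To compute $M(\phi)$, enumerate the witnesses for $\phi$. Stop as soon as the disjunction of the patterns found so far is equivalent to $\phi$, which can be tested by Proposition 2. Up to renaming there are finitely many essential patterns, so the procedure stops by Lemma 8. It also supplies a witness for each member of $M(\phi)$.

For the first reduction, compute $M(\phi)$, apply Lemma 7 to each of its members, and accept if one of the resulting instances has a solution.

For the second reduction, fix for each $H\in\mathcal H(\mathcal F)$ a sentence $\phi\in\mathcal F$ and a pattern $\theta\in M(\phi)$ with $H(\theta)=H$. Send an instance $I$ on $H$ to the pair $(\phi,\mathbf N)$ given by Lemma 9. If $\mathcal F$ is recursively enumerable, then $\phi$, $\theta$, and the witness can be found from $H$ by search, and the reduction is uniform. □

We can now state the dichotomy. Say that a set $\mathcal F$ of path sentences satisfies the *width condition* if there is an integer $w$ such that every $\phi\in\mathcal F$ is equivalent to a finite disjunction of patterns $\theta$ with $\mathrm{subw}(H(\theta))\le w$. The patterns may use any automata.

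**Theorem 10.** *Let $\mathcal F$ be a set of path sentences. If $\mathcal F$ satisfies the width condition, then $\mathsf{MC}(\mathcal F)$ is fixed-parameter tractable. If it does not, and $\mathcal F$ is recursively enumerable, then $\mathsf{MC}(\mathcal F)$ is W[1]-hard under FPT reductions.*

*Proof.* Suppose that the condition holds with bound $w$. Given $\phi$, search for an equivalent finite disjunction of patterns whose hypergraphs have submodular width at most $w$. Both requirements are decidable, and the search succeeds. Then evaluate each disjunct by Lemma 7 and Theorem 3.

Suppose that the condition fails. Since each $\phi$ is equivalent to $\bigvee M(\phi)$, the class $\mathcal H(\mathcal F)$ has unbounded submodular width. It is recursively enumerable because $M$ is computable. Hardness follows from Theorems 4 and 6. □

We close the section by comparing the width condition with the earlier criteria. The treewidth of a conjunctive path sentence is that of the graph in which two variables are joined when they share an atom. The *semantic treewidth* of $\phi$ is the least $k$ such that $\phi$ is equivalent to a finite disjunction of conjunctive path sentences of treewidth at most $k$.

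**Proposition 11.** *A set of bounded semantic treewidth satisfies the width condition.*

*Proof.* Take a conjunctive path sentence of treewidth at most $k$. Convert it to a disjunction of patterns, giving each path atom its own copy of its automaton. Eliminating equalities contracts edges, which does not increase treewidth. In each resulting pattern $\theta$, all classes are singletons, and covers arise only from individual atoms. Replacing each variable $x$ by $e_x$ in a tree decomposition of width $k$ therefore gives a tree decomposition of $H(\theta)$. Each of its bags is a union of at most $k+1$ edges, so $\mathrm{subw}(H(\theta))\le k+1$. □

Chen's classification [3, Theorem 10] is recovered as follows. Let $\mathcal F$ have bounded arity and no path atoms. Then the automaton has no states, the members of $M(\phi)$ are primitive positive sentences, and $H(\theta)$ is the usual hypergraph of $\theta$ with singleton edges added. If $\mathcal F$ can be rewritten with a bounded number of variables, it has bounded semantic treewidth, and Proposition 11 applies. If not, then $\mathcal H(\mathcal F)$ has unbounded treewidth [6], and Theorem 6 together with Grohe's theorem [10] gives W[1]-hardness under nuFPT reductions.

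## 4 Bounded-Variable Logic

Path atoms are binary, so it may seem that hypergraphs of unbounded arity should play no role for graph queries. We show that all hypergraphs occur. In this section, the signature consists of two binary symbols $\mathsf a$ and $\mathsf b$, and inverse letters are not used.

Let $H$ be a hypergraph. Number its vertices and edges by distinct positive integers $1,2,\dots$, and give the object with number $t$ the word $w_t=\mathsf a\mathsf b^t\mathsf a$. Define a conjunctive regular path query, with one variable for each edge, by
$$\phi_H=\exists(x_e)_{e\in E(H)}\Big(\bigwedge_{e}w_e(x_e,x_e)\ \wedge\ \bigwedge_{v}\ \bigwedge_{e,e'\ni v}w_v^*(x_e,x_{e'})\Big).$$

**Proposition 12.** *For every class $\mathcal H$ of hypergraphs, $\mathsf{CSP}(\mathcal H)$ and $\mathsf{MC}(\{\phi_H\mid H\in\mathcal H\})$ are equivalent under polynomial-time reductions that make $H$ correspond to $\phi_H$.*

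*Proof.* Let $\mathbf B$ be a structure. For each vertex $v$, consider the digraph of pairs joined by a walk spelling $w_v$, and let $c_v(d)$ be the strong component of $d\in B$ in this digraph. The atoms for $v$ say precisely that $c_v(x_e)$ is the same for all $e\ni v$. Let $I_e$ consist of the assignments $(c_v(d))_{v\in e}$, where $d$ ranges over the elements with $\mathbf B\models w_e(d,d)$. Then $I$ has a solution if and only if $\mathbf B\models\phi_H$.

Conversely, from an instance $I$ we build a structure $\mathbf B(I)$. Its *main elements* are the pairs $(e,u)$ with $u\in I_e$, and the pairs $(v,\beta)$ with $v$ a vertex and $\beta$ a value. To each $(e,u)$ we attach the following directed paths, all with new inner vertices:

- a closed path spelling $w_e$;
- for each $v\in e$, two paths spelling $w_v$, one from $(e,u)$ to $(v,u(v))$ and one back.

An $\mathsf a$-step that is followed by a $\mathsf b$-step must be the first step of an attached path. So the only walks spelling $w_t$ are the attached paths that spell it. It follows that $w_e(d,d)$ holds exactly for the elements $d=(e,u)$. It also follows that, for $v\in e\cap e'$, the atom $w_v^*((e,u),(e',u'))$ holds exactly when $u(v)=u'(v)$. Thus $\mathbf B(I)\models\phi_H$ if and only if $I$ has a solution. □

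We apply this to a family of hypergraphs introduced by Grohe and Marx [11]. The vertices of $H_m$ are the $m$-element subsets of $\{1,\dots,2m\}$, and its edges are $e_i=\{S\mid i\in S\}$ for $1\le i\le 2m$. The lower bound below is a parity argument in the style of Cai, Fürer, and Immerman [1].

**Theorem 13.** *Let $\mathcal F=\{\phi_{H_m}\mid m\ge4\text{ even}\}$. Then $\mathsf{MC}(\mathcal F)$ is decidable in polynomial time. However, $\phi_{H_m}$ is not equivalent to any sentence of the $m$-variable infinitary logic $L^m_{\infty\omega}$, and its semantic treewidth is at least $m$.*

*Proof.* Give each edge of $H_m$ weight $1/m$. The total weight is 2, and each vertex lies in $m$ edges. The polynomial time bound follows from Proposition 12 and Theorem 5.

For the lower bound, define two instances on $H_m$ with values in $\mathbb F_2$. In $I^0$, the constraint on each edge $e_j$ is $\sum_{S\ni j}y_S=0$. In $I^1$, it is $\sum_{S\ni j}y_S=\delta_j$, where $\delta_1=1$ and $\delta_j=0$ for $j\ne1$. The zero assignment solves $I^0$. Since $m$ is even, adding up the equations of $I^1$ gives $0=1$. Hence $\phi_{H_m}$ is true on $\mathbf B(I^0)$ and false on $\mathbf B(I^1)$. It suffices to show that Duplicator wins the $m$-pebble game on these structures, since they then agree on $L^m_{\infty\omega}$ (see [13]).

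We give each element an *owner* in $\{1,\dots,2m\}$. The element $(e_j,u)$ and the inner vertices of the paths attached to it have owner $j$. The element $(S,\beta)$ has owner $\min S$.

Say that an assignment $y$ has *defect* $i$ if it satisfies every equation of $I^1$ except the $i$th. For such a $y$, define $T_y$ by
$$(e_j,u)\mapsto(e_j,u+y|_{e_j})\quad(j\ne i),\qquad(S,\beta)\mapsto(S,\beta+y_S),$$
and extend it in the evident way to the paths attached to the elements $(e_j,u)$ with $j\neq i$. This is a partial isomorphism from $\mathbf B(I^0)$ to $\mathbf B(I^1)$ that preserves owners. Its domain and range include all elements whose owner is not $i$. Its action on elements with owner $j$ depends only on $y|_{e_j}$.

Duplicator maintains an assignment $y$ with some defect $i$ such that no pebbled element has owner $i$ and all pebbled pairs agree with $T_y$. Initially, $y=0$ and $i=1$. Suppose that Spoiler lifts a pair of pebbles, and let $K$ be the set of owners of the elements that remain pebbled. Then $|K|\le m-1$. If Spoiler plays an element whose owner is not $i$, Duplicator answers by $T_y$ or its inverse.

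Otherwise, Duplicator first moves the defect. She chooses $i'\notin K\cup\{i\}$ and a set $S_0$ of size $m-1$ that is disjoint from $K\cup\{i,i'\}$. This is possible because $2m-(m-1)-2=m-1$. She then adds 1 to $y$ at the two vertices $S_0\cup\{i\}$ and $S_0\cup\{i'\}$. Only the $i$th and $i'$th sums change, so the new assignment has defect $i'$. It is unchanged on every $e_j$ with $j\in K$, so the pebbled pairs still agree with it. She now answers as before. This is a winning strategy.

Finally, suppose that $\phi_{H_m}$ had semantic treewidth $k<m$. Expansions arise by contracting and subdividing edges, so $\phi_{H_m}$ would be equivalent to a countable disjunction of primitive positive sentences of treewidth at most $\max(k,2)\le m-1$. Each of these can be written with $m$ variables [6]. This would put $\phi_{H_m}$ in $L^m_{\infty\omega}$, a contradiction. □

## 5 Discussion

For existential positive sentences of bounded arity, tractability amounts to expressibility with a bounded number of variables [3]. Theorem 13 shows that this principle fails once reachability is added, even on a fixed binary signature. A single element determines many strong components at once, and so it acts as a tuple of large arity. Theorem 6 shows that hypergraphs capture this effect completely.

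Three questions remain. First, we have not classified polynomial-time tractability. By Proposition 12, such a classification for conjunctive regular path queries would include one for the problems $\mathsf{CSP}(\mathcal H)$, which is itself open (see [12]). Second, we treated explicitly listed relations, whereas [3, Theorem 9] also covers succinct representations. Third, one may allow transitive closure to be applied to arbitrary binary existential positive formulas, and to be nested. Expansions then no longer consist of paths between boundedly many anchors, so Proposition 1(2) fails. We do not know whether Theorem 6 extends to that logic.
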